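# Reward Maximization and Queue Lengths in Dynamic Matching with Arbitrarily Many Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a matching system in which items arrive as a Poisson process and wait until they are matched in pairs or discarded. The type space, the compatibility relation and the rewards are arbitrary. We analyze a primal-dual algorithm that prices each item at $\beta$ times its waiting time and knows nothing about the arrival distribution.

Suppose that some schedule, which may see the whole future, has mean queue length $L$ and matching cost rate $\gamma$. We prove that the algorithm earns the reward rate of that schedule up to $16\beta L$, with mean queue length $O((1+L)(L+\gamma/\beta))$. The constants are absolute. In particular, first-come-first-matched has mean queue length $O(L+L^2)$ on every compatibility graph, finite or not.

The square is optimal: in some systems every online policy needs $\Omega(L^2)$. Consequently, for matching plus holding costs, the best worst-case ratio to a clairvoyant schedule is $\Theta(1+L)$, and the algorithm attains it without tuning. If matchings of three items are allowed, no function of $L$ bounds the online queue.

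## 1 Introduction

In a dynamic matching system, items arrive at random and wait for partners. A matching removes its items and yields a reward that depends on their types. The controller wants high rewards and short queues, and usually does not know the arrival rates. Ride pooling is a typical example. A type is an origin and a destination, two riders are compatible if their detours are acceptable, and no two riders have exactly the same type.

Nazari and Stolyar [1] solved the reward maximization problem for finitely many types. Their extended greedy primal-dual algorithm prices a type at $\beta$ times its virtual queue length. It needs no arrival rates, keeps the queues stable, and is optimal as $\beta\to0$. They left open how to control holding costs as well, still without knowing the rates.

Later work obtained constant regret under a general position condition [2–6], including with unknown rates [5]. These bounds grow with the inverse of a gap that is at most the smallest arrival rate. Comte et al. [7] quantify the trade-off between regret and delay in degenerate cases. Holding costs have been treated in asymptotic regimes for a fixed network [8, 9] and numerically [10]. Stability is understood for finite graphs [11] and hypergraphs [12, 13]. On finite graphs the first-come-first-matched (FCFM) policy is maximally stable [14]. All of these results concern a fixed finite set of types.

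Guarantees that do not depend on the number of types are known when there is geometric structure. For matching with delays [15] under Poisson arrivals and metric costs, Mari et al. [16] prove a constant ratio to the offline optimum. Kanoria [17] proves a constant ratio for two-sided matching on the line.

This paper determines what is possible with no structure at all. The benchmark is an arbitrary clairvoyant schedule with mean queue length $L$.

* For pair matchings, one rule that ignores the arrival distribution comes within $16\beta L$ of the benchmark's reward rate. Its queue bound is quadratic in $L$ (Theorem 1). We assume no finiteness, general position, drift condition or triangle inequality.
* The quadratic bound cannot be improved by any online policy, even one that knows the distribution (Theorem 7). Thus FCFM has the optimal worst-case order of queue length.
* For matchings of three items, no bound in terms of $L$ exists (Theorem 8).
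* For pair matchings with equal holding costs, these results give the optimal worst-case order for the objective left open in [1] (Corollary 9).

To our knowledge, the queue bound is new even for FCFM on finite graphs.

The algorithm is essentially known. Matching two items when their total waiting time reaches their cost is the greedy rule of [16]. We add the parameter $\beta$ and a priority rule at arrivals. Waiting times have long served as weights in scheduling [18]. The contribution here is the analysis. It uses the $c$-transforms of optimal transport. It also uses a random sample of the waiting items to constrain the others, an idea familiar from graph containers [19] and geometric sampling [20].

Section 2 fixes notation. Section 3 defines the model and the algorithm, and states the main theorem, which is proved in Section 4. Section 5 contains the lower bounds. Section 6 treats holding costs, and Section 7 concludes.

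## 2 Basic Notation

We write $a\wedge b=\min(a,b)$ and $a^+=\max(a,0)$. The number of elements of a finite set $z$ is $|z|$. We abbreviate $z\cup\{u\}$ and $z\setminus\{u\}$ to $z\cup u$ and $z\setminus u$. All functions are measurable. We use three standard facts.

**Mecke's formula** [21, Theorem 4.1]. If $\Pi$ is a Poisson process with diffuse intensity $\nu$ and $\Phi\ge0$, then
$$\mathbb E\sum_{u\in\Pi}\Phi(u,\Pi\setminus u)=\int\mathbb E\,\Phi(u,\Pi)\,\nu(du).$$

**The Margulis–Russo formula.** If $z_\theta$ keeps each element of a finite set $z$ independently with probability $\theta$, then
$$\frac{d}{d\theta}\mathbb E\,\Phi(z_\theta)=\sum_{u\in z}\mathbb E\,[\Phi(z_\theta\cup u)-\Phi(z_\theta\setminus u)].$$

**Kingman's bound** [22]. Consider a random walk started at $0$ whose steps have mean $-m<0$ and variance $\sigma^2$. Its expected supremum is at most $\sigma^2/(2m)$. By discretization, the same holds for a compound Poisson process with drift, with $m$ and $\sigma^2$ taken per unit time.

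## 3 Optimal Control of the Matching System

### 3.1 Definition of the Matching System

Let $\mu$ be a probability measure on a standard Borel space $\mathcal X$ of types. Items arrive one at a time, as a Poisson process of rate $1$, with independent types of law $\mu$. The system is empty at time $0$.

Two items of types $x$ and $y$ that are both present can be matched at cost $c(x,y)=c(y,x)\in[0,\infty]$. An item of type $x$ can be discarded at cost $c_0(x)\in[0,\infty]$. Either operation removes the items involved. An infinite cost means that the operation is forbidden.

A *schedule* is any way of performing these operations. It may be randomized and may depend on all future arrivals. An *online policy* is a schedule whose decisions depend only on past and present arrivals and on independent randomness.

Let $Q(t)$ be the number of items present at time $t$, and $C(t)$ the cost paid by time $t$. Put
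$$\bar Q_T=\frac1T\,\mathbb E\int_0^TQ(t)\,dt,\qquad \bar C_T=\frac1T\,\mathbb E\,C(T).$$
The *mean queue length* of a schedule is $\limsup_T\bar Q_T$. Its *cost rate* is $\liminf_T\bar C_T$. We call a schedule *stable* if its mean queue length is finite.

Every stable schedule satisfies
$$\mathbb E\,Q(T)=o(T).\tag{1}$$
Indeed, $Q(T)$ is at most $Q(t)$ plus the number of arrivals in $(t,T]$. Averaging over $t\in[(1-\varepsilon)T,T]$ gives $\mathbb E\,Q(T)\le\bar Q_T/\varepsilon+\varepsilon T$.

### 3.2 Model Flexibility

Reward maximization is a special case. Suppose that a matching earns $w(x,y)\le2\bar w$ and a discard earns $w_0(x)\le\bar w$. Set $c=2\bar w-w$ and $c_0=\bar w-w_0$. The total reward is then $\bar w$ times the number of departed items, minus the total cost. By (1), the reward rate of a stable schedule is $\bar w$ minus its cost rate.

Taking $c\in\{0,\infty\}$ and $c_0\equiv\infty$ gives the stochastic matching model of [11] on an arbitrary compatibility graph. Taking $c$ to be a metric gives the model of [16]. Two-sided markets with rejection penalties are covered as well.

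### 3.3 The Matching Algorithm

The *age* of an item is the time since its arrival. Fix $\beta>0$, and express costs in units of time:
$$g(x,y)=c(x,y)/\beta,\qquad g_0(x)=c_0(x)/\beta.$$

> **Algorithm 1.**
> 1. When an item of type $y$ arrives, find the waiting item, of type $x$ and age $a$, that maximizes $a-g(x,y)$. If the maximum is nonnegative, match the two. Otherwise let the new item wait.
> 2. When the ages of two waiting items of types $x,y$ add up to $g(x,y)$, match them.
> 3. When the age of a waiting item of type $x$ reaches $g_0(x)$, discard it.

Ties between competing operations have probability zero. The algorithm looks only at the items present and the costs between them.

**Theorem 1.** *Suppose that some schedule has mean queue length $L<\infty$ and cost rate $\gamma<\infty$. Then, for every $\beta>0$ and every $T>0$, Algorithm 1 satisfies*
$$\bar C_T\le\gamma+16\beta L,\tag{2}$$
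$$\bar Q_T\le1100\,(1+L)\left(96L+\frac{8\gamma}{\beta}\right).\tag{3}$$

We have not optimized the constants. The bounds hold against all schedules at once, which gives the following counterpart of the optimality theorem of [1].

**Corollary 2.** *Suppose that some stable schedule has a finite cost rate. Then Algorithm 1 is stable for every $\beta>0$. As $\beta\to0$, its cost rate converges to the infimum of the cost rates of all stable schedules, online or not.*

If $c\in\{0,\infty\}$ and $c_0\equiv\infty$, Algorithm 1 matches each arrival with the oldest compatible item, if there is one. This is FCFM.

**Corollary 3.** *On any compatibility graph, FCFM is stable if and only if some clairvoyant schedule is stable. If that schedule has mean queue length $L$, then FCFM has mean queue length at most $105600\,L(1+L)$.*

### 3.4 Basic Intuition

For an arrival of type $y$, let $\rho(y)$ be the positive part of the maximum in step 1. Each operation removes a total age equal to its cost divided by $\beta$, plus $\rho(y)$ if it occurs in step 1. Age is produced at rate $Q(t)$. Hence, in the long run,
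$$\text{mean queue length}=\frac{\text{cost rate}}{\beta}+\mathbb E\int\rho\,d\mu .$$

The proof bounds the left side in two ways. First, the ages and the function $-\rho$ are nearly feasible dual prices. Weak duality then bounds the mean queue length by $\mathbb E\int\rho\,d\mu+\gamma/\beta+O(L)$, which gives (2).

Second, a schedule with a short queue must absorb Poisson fluctuations, so it needs spare capacity of relative order $1/(1+L)$. This reduces the coefficient of $\mathbb E\int\rho\,d\mu$ below $1$, which gives (3).

The difficulty is that $\rho$ is determined by the very items that we want to count. We therefore compute it from a random sample of those items, and integrate over the sampling rate.

## 4 Price Functions and the Proof of Theorem 1

Throughout this section we fix $\beta$ and the schedule in Theorem 1. We call it the *comparison schedule* and denote its queue length and cost by $Q^*$ and $C^*$. Limits $T\to\infty$ are taken along a sequence on which $\mathbb E\,C^*(T)/T\to\gamma$.

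### 4.1 Price Functions and Ceilings

Fix $b>0$. A *price function* is a function $\rho:\mathcal X\to[0,b]$, and we write $\|\rho\|=\int\rho\,d\mu$. A *ceiling* is a function $\tau:\mathcal X\to[0,b]$ with $\tau\le g_0$. Given $\rho$, $\tau$ and numbers $K'\ge K>0$, define
$$p(x,a)=\int\big(a-g(x,y)-\rho(y)\big)^+\mu(dy),$$
$$q(x,a)=\int\mu(dy)\int_0^{\tau(y)}\mathbf 1\{a+s\ge g(x,y)\}\,e^{-2p(y,s)/K}\,ds,$$
and
$$S_1(\rho,\tau)=\int\mu(dx)\int_0^{\tau(x)}e^{-2p(x,a)/K}\,da,$$
$$S_2(\rho,\tau)=\int\mu(dx)\int_0^{\tau(x)}\Big(1-\frac{2p(x,a)}{K}-\frac{2q(x,a)}{K'}\Big)^+da.$$
When needed, we write $p(u;\rho)$ and $q(u;\rho,\tau)$ for $u=(x,a)$. Note that $q$ is nondecreasing in $\rho$, and that $S_1$ is nondecreasing in $K$.

A finite set $z$ of (type, age) pairs, with ages at most $b$, defines a price function and a ceiling:
$$\rho_z(y)=\Big(\max_{(x,a)\in z}[a-g(x,y)]\Big)^+,\qquad 
\tau_z(y)=\Big(b\wedge g_0(y)\wedge\min_{(x,a)\in z}[g(x,y)-a]\Big)^+ .$$
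A maximum over the empty set is $-\infty$, and a minimum is $+\infty$. The ceiling $\tau_z$ vanishes wherever $\rho_z>0$. Directly from the definitions,
$$\|\rho_{z\cup u}\|-\|\rho_z\|=p(u;\rho_z),\qquad S_1(\rho,\tau_z)-S_1(\rho,\tau_{z\cup u})=q(u;\rho,\tau_z).\tag{4}$$

### 4.2 Two Inequalities Implied by the Comparison Schedule

The next two lemmas concern deterministic $\rho$ and $\tau$, and do not involve Algorithm 1. In their proofs we extend the arrivals to a Poisson process $\Pi$ on $\mathcal X\times\mathbb R$ by adding independent fictitious arrivals at negative times.

For items $u,v$, let $d_{uv}$ be the distance between their arrival times. Summing over the pairs that the comparison schedule has matched by time $T$, we have
$$\sum d_{uv}\le\int_0^TQ^*(t)\,dt.\tag{5}$$

**Lemma 4.** *For every price function $\rho$, every ceiling $\tau$ and all $K'\ge K>0$,*
$$S_1(\rho,\tau)+S_2(\rho,\tau)\le2\|\rho\|+2\gamma/\beta+2K'L.$$

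*Proof.* In this proof, $u$ and $v$ denote items of types $x$ and $y$. Define
$$H_1(u)=\tau(x)\wedge\inf_{v\in\Pi\setminus u}\big[g(x,y)+\rho(y)+Kd_{uv}\big],$$
$$H_2(u)=H_1(u)\wedge\Big(\inf_{v\in\Pi\setminus u}\big[g(x,y)+\rho(y)-H_1(v)+K'd_{uv}\big]\Big)^+,$$
and put $\varphi_i(u)=H_i(u)-\rho(x)$ for $i=1,2$.

*Upper bound.* Any two items satisfy
$$\varphi_2(u)+\varphi_1(v)\le g(x,y)+K'd_{uv}.$$
If $H_2(u)>0$, this follows from the definition of $H_2(u)$. If $H_2(u)=0$, it follows from $H_1(v)\le g(x,y)+\rho(x)+Kd_{uv}$.

Apply this inequality in both orders to each pair matched by the comparison schedule by time $T$. Use $\varphi_i\le g_0(x)$ for discarded items, and $\varphi_i\le b$ for items still present. By (5),
$$\sum_{u\text{ arriving in }[0,T]}\big(\varphi_1(u)+\varphi_2(u)\big)\le\frac{2C^*(T)}{\beta}+2K'\int_0^TQ^*(t)\,dt+2b\,Q^*(T).\tag{6}$$

*Lower bound.* Add to $\Pi$ an item $u$ of type $x$, and let $0<a<\tau(x)$. The number of items $v$ with $g(x,y)+\rho(y)+Kd_{uv}\le a$ is Poisson with mean $2p(x,a)/K$. Hence
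$$\mathbb P(H_1(u)>a)=e^{-2p(x,a)/K}.\tag{7}$$

Suppose that $H_1(u)>a\ge H_2(u)$. Then some item $v$ satisfies
$$H_1(v)\ge s_v,\qquad\text{where }\ s_v=g(x,y)+\rho(y)+K'd_{uv}-a.$$
We have $s_v>0$, because $H_1(u)>a$ and $K'\ge K$. Also $a+s_v\ge g(x,y)$. Deleting $u$ can only increase $H_1(v)$.

Now apply Mecke's formula and (7) to $v$, and change variables from the arrival time of $v$ to $s_v$. This shows that the expected number of such $v$ is at most $2q(x,a)/K'$. Therefore
$$\mathbb P(H_2(u)>a)\ge\Big(1-\frac{2p(x,a)}K-\frac{2q(x,a)}{K'}\Big)^+.$$

By Mecke's formula, the left side of (6) has expectation at least $T(S_1+S_2-2\|\rho\|)$. Divide by $T$, let $T\to\infty$, and use (1). ∎

**Lemma 5.** *Let $\eta=1/(1100(1+L))$. If the ceiling $\tau$ vanishes wherever $\rho>0$, then for every $K>0$,*
$$S_1(\rho,\tau)\le(1-\eta)\|\rho\|+6KL+8\gamma/\beta.$$

*Proof.* Put $m=\|\rho\|/K$ and $m_0=(80(1+L))^2$. Assume first that $m\le m_0$.

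Fix a time $t\ge b/K$. Represent each earlier arrival by its type and its *scaled age*, which is $K$ times its age at time $t$. These points form a Poisson process with intensity $\mu(dx)\,da/K$. Define two counts.

* $B_t$ is the number of points $(y,s)$ with $s<\rho(y)$.
* $A_t$ is the number of points $(x,a)$ with $a<\tau(x)$ for which no other point $(y,s)$ satisfies
$$0\le s-\rho(y)<2\big(a-g(x,y)-\rho(y)\big).\tag{8}$$

All counted points are real arrivals, since $t\ge b/K$. The variable $B_t$ is Poisson with mean $m$. By Mecke's formula, $A_t$ has mean $\alpha:=S_1/K$.

Because $\tau$ vanishes where $\rho>0$, the variable $A_t$ depends only on the points outside the region $\{s<\rho(y)\}$. So $A_t$ and $B_t$ are independent.

*An upper bound on $A_t-B_t$.* Consider an item $(x,a)$ counted in $A_t$. In the comparison schedule, one of the following holds at time $t$.

1. It is still present.
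2. It has been discarded.
3. It has been matched with an item counted in $B_t$.
4. It has been matched with an item $(y,s)$ for which $s\ge\rho(y)$.

In case 4 the second inequality in (8) fails, which rearranges to
$$0\le s-\rho(y)\le2(s-a)+2g(x,y).\tag{9}$$
Let $Y_t$ be the number of items in cases 1, 2 and 4. Then $(A_t-B_t)^+\le Y_t$.

We integrate over $t\le T$. Case 1 contributes at most $\int_0^TQ^*$. A discarded item is in case 2 for a time at most $g_0(x)/K$.

For a matched pair $u,v$, the difference $s-a=\pm Kd_{uv}$ is constant in $t$, while $s$ grows at rate $K$. By (9), the two items of the pair together spend a time at most $2d_{uv}+4g(x,y)/K$ in case 4. Using (5), we get
$$\limsup_{T\to\infty}\frac1T\int_{b/K}^T\mathbb E\,Y_t\,dt\le3L+\frac{4\gamma}{\beta K}.\tag{10}$$

*A lower bound.* By independence and Jensen's inequality, $\mathbb E\,Y_t\ge\mathbb E(\alpha-B_t)^+$. Moreover,
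$$\alpha-m+\mathbb E(m-B_t)^+\le2\,\mathbb E(\alpha-B_t)^+.$$
For $\alpha\ge m$, both $\alpha-m$ and $\mathbb E(m-B_t)^+$ are at most $\mathbb E(\alpha-B_t)^+$. For $\alpha<m$, use $(m-B_t)^+\le(\alpha-B_t)^++m-\alpha$.

For a Poisson variable, $\mathbb E(m-B_t)^+=m\,\mathbb P(B_t=\lfloor m\rfloor)$, and $\lfloor m\rfloor$ is a mode. By Chebyshev's inequality, a set of at most $4\sqrt m+1\le5\sqrt{m_0}$ integers carries probability at least $3/4$. Hence
$$\mathbb P(B_t=\lfloor m\rfloor)\ge\pi_0:=\frac{3}{20\sqrt{m_0}}.$$
Thus $\alpha\le(1-\pi_0)m+2\,\mathbb E\,Y_t$. Average over $t$, apply (10), and multiply by $K$:
$$S_1\le(1-\pi_0)\|\rho\|+6KL+8\gamma/\beta.\tag{11}$$
This proves the lemma when $m\le m_0$.

If $m>m_0$, apply (11) with the larger parameter $\|\rho\|/m_0$ in place of $K$. Since $S_1$ is nondecreasing in $K$,
$$S_1\le\Big(1-\pi_0+\frac{6L}{m_0}\Big)\|\rho\|+\frac{8\gamma}{\beta}.$$
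Finally, $\pi_0-6L/m_0\ge(3-1.5)/(1600(1+L))\ge\eta$. ∎

### 4.3 Sampling the Waiting Items

Now run Algorithm 1. Fix $t>0$, take $b=t$, and let $z$ be the set of (type, age) pairs of the items waiting at time $t$.

Give every arrival two independent uniform marks in $[0,1]$. Let $z_\theta$ consist of the items of $z$ whose first mark is at most $\theta$. Let $z'_\omega$ consist of those whose second mark is at most $\omega$. Define
$$N=\mathbb E|z|,\qquad F(\theta)=\mathbb E\|\rho_{z_\theta}\|,\qquad G(\theta,\omega)=\mathbb E\,S_1(\rho_{z_\theta},\tau_{z'_\omega}).$$

Given $z$, the last two expectations are polynomials in the sampling rates, with first derivatives bounded by $b|z|$. We may therefore differentiate under the expectation. The Margulis–Russo formula and (4) give
$$F'(\theta)=\mathbb E\sum_{u\in z}p(u;\rho_{z_\theta\setminus u})\ge0,\qquad 
-\partial_\omega G(\theta,\omega)=\mathbb E\sum_{u\in z}q(u;\rho_{z_\theta},\tau_{z'_\omega\setminus u})\ge0.\tag{12}$$

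**Lemma 6.** *For all $\theta,\omega\in(0,1]$ and $K'\ge K>0$,*
$$G(\theta,1)\ge N-\frac2KF'(\theta),\tag{13}$$
$$\mathbb E\,S_2(\rho_{z_\theta},\tau_{z'_\omega})\ge N-\frac2KF'(\theta)+\frac2{K'}\,\partial_\omega G(\theta,\omega).\tag{14}$$

*Proof.* Add to the input one item $u=(x,a)$, of type $x$ and with arrival time $t-a$. Suppose that $u$ is still waiting at time $t$. Then it took part in no operation, and so it changed no decision of the algorithm. The other waiting items are therefore exactly the set $z$ produced by the original input.

Steps 1–3 of the algorithm also ensure that $a<g_0(x)$, and that $a+s<g(x,y)$ for all $(y,s)\in z$. Hence $a<\tau_z(x)\le\tau_{z'_\omega}(x)$.

By Mecke's formula, every function $\Phi\ge0$ thus satisfies
$$\mathbb E\sum_{u\in z}\Phi(u,\,z_\theta\setminus u,\,z'_\omega\setminus u)\le\mathbb E\int\mu(dx)\int_0^{\tau_{z'_\omega}(x)}\Phi\big((x,a),z_\theta,z'_\omega\big)\,da.$$

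Take $\omega=1$, and let $\Phi$ be the integrand of $S_1$. The inequality $e^{-2p/K}\ge1-2p/K$ and (12) give (13).

Next let $\Phi$ be the integrand of $S_2$. Since $q$ is nondecreasing in $\rho$,
$$q(u;\rho_{z_\theta\setminus u},\tau_{z'_\omega\setminus u})\le q(u;\rho_{z_\theta},\tau_{z'_\omega\setminus u}).$$
Now (12) gives (14). ∎

### 4.4 Proof of Theorem 1

*Step 1: accounting for ages.* Let $N_t$ and $R_t$ denote the values of $N$ and $F(1)=\mathbb E\|\rho_z\|$ at time $t$. Put $\bar R_T=T^{-1}\int_0^TR_t\,dt$, which is finite.

The integral $\int_0^TQ(t)\,dt$ is at least the sum of the ages at which items have departed. An operation in step 2 or 3 of the algorithm contributes its cost divided by $\beta$ to this sum. A matching in step 1 contributes its cost divided by $\beta$, plus $\rho_z(y)$. Here $y$ is the arriving type and $z$ is the state just before the arrival. For an arrival that is not matched at once, $\rho_z(y)=0$.

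Arrivals are independent of the past, so taking expectations gives
$$\bar C_T/\beta+\bar R_T\le\bar Q_T.\tag{15}$$

*Step 2: the cost bound.* Fix $t$, and choose $K=4/\theta$ and $K'=K+4/\omega$. Lemma 4 holds for all deterministic price functions and ceilings, so it applies to each realization of $(\rho_{z_\theta},\tau_{z'_\omega})$. Take expectations and use (14). Since $2/K'\le\omega/2$ and $\partial_\omega G\le0$,
$$G(\theta,\omega)+\frac\omega2\,\partial_\omega G(\theta,\omega)+N-\frac\theta2F'(\theta)\le2F(\theta)+\frac{2\gamma}\beta+2\Big(\frac4\theta+\frac4\omega\Big)L.$$

Keep $\theta$ fixed, multiply by $2\omega$, and integrate over $\omega\in(0,1)$. The first two terms become the integral of $\partial_\omega(\omega^2G)$, which is $G(\theta,1)$. Bounding this below by (13), we obtain
$$2N\le2F(\theta)+\theta F'(\theta)+\frac{2\gamma}{\beta}+2\Big(\frac4\theta+8\Big)L.$$

Multiply by $\theta$ and integrate over $\theta\in(0,1)$. The terms containing $F$ form the derivative of $\theta^2F(\theta)$, so
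$$N_t\le R_t+\gamma/\beta+16L.$$
Averaging over $t\le T$ and comparing with (15) proves (2).

*Step 3: the queue bound.* Choose $K=8/\theta$. The ceiling $\tau_z$ vanishes wherever $\rho_{z_\theta}>0$, so Lemma 5 applies to $(\rho_{z_\theta},\tau_z)$. Together with (13), it gives
$$N\le(1-\eta)F(\theta)+\frac\theta4F'(\theta)+\frac{48L}{\theta}+\frac{8\gamma}\beta.$$

Since $F'\ge0$ and $\eta\le1/2$, the first two terms on the right are at most $(1-\eta)(F+\theta F'/2)$. Multiply by $2\theta$ and integrate:
$$N_t\le(1-\eta)R_t+96L+8\gamma/\beta.$$
Average over $t\le T$ and use $\bar R_T\le\bar Q_T$, which follows from (15). The result is $\eta\bar Q_T\le96L+8\gamma/\beta$, which is (3). ∎

## 5 Limits of Online Control

Both examples in this section have finitely many types, and every permitted operation has cost zero. The lower bounds hold for randomized policies that know $\mu$.

The examples rest on one observation. Suppose that the types $1,\dots,n$ each have arrival rate at most $1/n$. Call an arrival of one of these types a *repeat* if it finds an item of its own type present. Under an online policy,
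$$\mathbb E[\text{number of repeats in }[0,T]]\le T\,\bar Q_T/n.\tag{16}$$
A clairvoyant schedule escapes this bound, because it can hold just those items whose type is about to recur.

### 5.1 The Square Is Necessary

**Theorem 7.** *For every integer $k\ge16$ there is a compatibility graph, with arrival rates, on which some schedule has mean queue length at most $130k$ and every online policy has mean queue length at least $k^2/2$.*

*Proof.* Let $\delta=1/k$ and $n=k^3$. Type $0$ has rate $(1-\delta)/2$. Each of the types $1,\dots,n$, which we call *ordinary*, has rate $(1+\delta)/(2n)$. Type $0$ is compatible with every type, including itself. Each ordinary type is also compatible with itself. There are no other matchings and no discards.

*Online policies.* Ordinary items outnumber items of type $0$ at rate $\delta$. Each matching of two ordinary items contains a repeat. By (16),
$$\delta T\le2T\bar Q_T/n+\mathbb E\,Q(T).$$
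By (1), every stable online policy has mean queue length at least $\delta n/2=k^2/2$.

*A clairvoyant schedule.* Divide time into blocks of length $W=16\delta n/(1+\delta)$, so that $\delta W\le16k$. The number of arrivals of a given ordinary type in a block is Poisson with mean $\xi=8\delta\le1/2$.

If an ordinary type has exactly two arrivals in a block, *reserve* them and match them with each other. The numbers of reserved items in different blocks are independent, and each is twice a binomial variable. Their mean is
$$r=n\xi^2e^{-\xi}=4\delta W(1+\delta)e^{-\xi}\in[2\delta W,\,5\delta W],$$
and their variance is at most $2r$. Reserved items contribute at most $r\le80k$ to the mean queue length.

All other ordinary items join one queue, and each arrival of type $0$ takes an item from it. An item of type $0$ that finds this queue empty is paired with the next such item. So at most one item of type $0$ waits at any time.

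Let $X$, $Z$ and $P$ count the ordinary, type $0$ and reserved arrivals in $(s,t]$. The length of the queue at time $t$ is
$$\sup_{s\le t}\,[X-P-Z]\le\sup_{s\le t}\Big[X-Z-\tfrac32\delta(t-s)\Big]+\sup_{s\le t}\Big[\tfrac32\delta(t-s)-P\Big].$$

The first process has drift $-\delta/2$ and variance $1$ per unit time. By Kingman's bound, its expected supremum is at most $k$.

In the second supremum, the two incomplete blocks contribute at most $3\delta W\le48k$. The complete blocks form a random walk whose steps have mean at most $-r/4$ and variance at most $2r$. They contribute at most $4$ in expectation.

The mean queue length is therefore at most $80k+1+k+48k+4\le130k$. ∎

### 5.2 Matchings of Three Items

We now extend the model by allowing a matching to contain three items.

**Theorem 8.** *For every $n\ge64$ there is a system with $n+1$ types and matchings of three items in which some schedule has mean queue length at most $4$, while every online policy has mean queue length at least $\sqrt n/16$.*

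*Proof.* Let $\delta=1/(16\sqrt n)$. Type $0$ has rate $\delta$, and each of the types $1,\dots,n$ has rate $(1-\delta)/n$. Items of the latter types may be discarded. An item of type $0$ can leave only in a matching $\langle0,i,i\rangle$ with $i\ge1$.

Each such matching contains a repeat. By (16) and (1), a stable online policy has mean queue length at least $\delta n=\sqrt n/16$.

For the clairvoyant schedule, use blocks of length $4\sqrt n$. The number of arrivals of a type $i\ge1$ in a block has mean $\xi\in[2/\sqrt n,\,1/2]$. So some such type has exactly two arrivals with probability at least
$$1-\exp(-n\xi^2e^{-\xi}/2)>1/2.$$

In that event, keep one such pair until the end of the block. Then match it with a waiting item of type $0$, or discard it if none is waiting. Discard all other items of types $i\ge1$ on arrival.

At the ends of blocks, the queue of type $0$ is a reflected random walk. Its steps have mean at most $-1/4$ and variance at most $1/2$, so its expectation is at most $1$. At any time, the expected total queue is thus at most $1+1/4+2\le4$. ∎

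## 6 Matching Rewards Together with Holding Costs

Return to pair matchings, and let each waiting item cost $h>0$ per unit time. A schedule with cost rate $\gamma$ and mean queue length $L$ has *total cost* $\gamma+hL$. In the reward formulation of Section 3.2, its profit is $\bar w$ minus this total cost.

**Corollary 9.** *Let $C_0=1.1\cdot10^5$. For every schedule with cost rate $\gamma$ and mean queue length $L$, and for every $T>0$, the following hold.*

*(i) With $\beta=h$, Algorithm 1 satisfies*
$$\bar C_T+h\bar Q_T\le C_0\,(1+L)\,(\gamma+hL).$$

*(ii) With $\beta=h(1+L)$, it satisfies*
$$\bar C_T+h\bar Q_T\le C_0\,\big(\gamma+hL(1+L)\big).$$

*For large $L$, the factor $1+L$ in either bound cannot be replaced by $o(L)$, for any online policy.*

*Proof.* Add (2) to $h$ times (3), and substitute the value of $\beta$. For the last statement, use the systems of Theorem 7, in which $\gamma=0$. There the ratio of the online total cost to the clairvoyant total cost is at least $k/260$, while $L\le130k$. ∎

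The choice $\beta=h$ has a direct meaning: two items are matched once the holding cost they have paid covers the cost of matching them. This rule uses no information about arrivals and has no parameter to tune. By Corollary 9, its worst-case guarantee has the same order as that of the best policy designed with full knowledge of $\mu$.

Theorem 1 also bounds the loss of profit additively. For any $\beta$, the long-run profit of Algorithm 1 falls short of that of the comparison schedule by at most
$$16\beta L+1100\,h\,(1+L)\,(96L+8\gamma/\beta).$$
With $\beta=\sqrt h$, this is $O(\sqrt h)$ as $h\to0$. The constant depends only on $L$ and $\gamma$.

## 7 Conclusions

For pair matchings, reward maximization subject to stability requires neither a finite set of types nor knowledge of the arrival distribution. Prices proportional to waiting times suffice, and their performance is bounded by that of any clairvoyant schedule, with absolute constants. In the worst case, not knowing the future squares the mean queue length. For matchings of three items, the loss cannot be bounded independently of the number of types.

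The guarantee is optimal in the worst case over systems. Particular systems, such as those with metric costs, admit better ones. The analysis also assumes single arrivals and a common holding cost. It remains open which bounds hold for batch arrivals and for type-dependent holding costs. It is also open whether a policy that knows nothing about arrivals can come within a constant factor of the best *online* policy on every type space.

## References

1. Nazari, M., Stolyar, A.L.: Reward maximization in general dynamic matching systems. Queueing Systems 91 (2019). arXiv:1608.01646
2. Kerimov, S., Ashlagi, I., Gurvich, I.: Dynamic matching: characterizing and achieving constant regret. Management Science 70 (2024)
3. Kerimov, S., Ashlagi, I., Gurvich, I.: On the optimality of greedy policies in dynamic matching. Operations Research 73 (2025)
4. Gupta, V.: Greedy algorithm for multiway matching with bounded regret. Operations Research 72 (2024). arXiv:2112.04622
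5. Wei, Y., Xu, J., Yu, S.H.: Constant regret primal-dual policy for multi-way dynamic matching. ACM SIGMETRICS (2023)
6. Kerimov, S., Qian, P., Yang, M., Yu, S.H.: Optimal regret for dynamic matching with static priorities. arXiv:2503.09762
7. Comte, C., Mathieu, F., Varma, S.M., Bušić, A.: Online stochastic matching: a polytope perspective. arXiv:2112.14457
8. Gurvich, I., Ward, A.: On the dynamic control of matching queues. Stochastic Systems 4 (2014)
9. Bušić, A., Meyn, S.: Approximate optimality with bounded regret in dynamic matching models. arXiv:1411.1044
10. Ata, B., Xu, Y.: Dynamic control of stochastic matching systems in heavy traffic: an effective computational method for high-dimensional problems. arXiv:2509.00809
11. Mairesse, J., Moyal, P.: Stability of the stochastic matching model. Journal of Applied Probability 53 (2016)
12. Mathieu, F.: Online stochastic matchings: stability on hypergraphs. arXiv:2607.18935
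13. Nguyen, D.D., Bušić, A.: Stability in stochastic hypergraph matching I: necessary and sufficient criteria. arXiv:2607.23778
14. Moyal, P., Bušić, A., Mairesse, J.: A product form for the general stochastic matching model. Journal of Applied Probability 58 (2021)
15. Emek, Y., Kutten, S., Wattenhofer, R.: Online matching: haste makes waste! STOC (2016). arXiv:1603.03024
16. Mari, M., Pawłowski, M., Ren, R., Sankowski, P.: Online matching with delays and stochastic arrival times. arXiv:2210.07018
17. Kanoria, Y.: Near-clairvoyant dynamic two-sided matching on the line. arXiv:2611.39087
18. Andrews, M., Kumaran, K., Ramanan, K., Stolyar, A., Vijayakumar, R., Whiting, P.: Scheduling in a queuing system with asynchronously varying service rates. Probability in the Engineering and Informational Sciences 18 (2004)
19. Kleitman, D.J., Winston, K.J.: On the number of graphs without 4-cycles. Discrete Mathematics 41 (1982)
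20. Clarkson, K.L., Shor, P.W.: Applications of random sampling in computational geometry, II. Discrete & Computational Geometry 4 (1989)
21. Last, G., Penrose, M.: Lectures on the Poisson Process. Cambridge University Press (2017)
22. Kingman, J.F.C.: Some inequalities for the queue GI/G/1. Biometrika 49 (1962)
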